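\documentclass[10pt,twoside,twocolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,mathrsfs,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newcommand\sG{{\mathscr G}}
\newcommand\sH{{\mathscr H}}
\newcommand\bfz{{\boldsymbol z}}

\begin{document}
\title{A Short Proof of the Barg--Mazumdar Bound on the Number of Errors Correctable with Codes on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barg and Mazumdar that codes on random regular bipartite graphs, with local codes correcting $t\ge2$ errors, correct an explicit proportion of errors under iterative decoding. The original proof solves a constrained entropy maximization problem. We avoid this problem by passing to a smallest set of vertices that violates the convergence condition, after which it is enough to bound one coefficient of a polynomial. The number of errors obtained is larger by a factor of $(t+1)/t$. We also show that the proportion of exceptional codes of length $N$, originally stated to be exponentially small, has exact order $N^{1-t}$.
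\end{abstract}

\section{Introduction}
A code on a graph, as defined by Tanner \cite{tan81}, places its symbols on the edges and requires the symbols around each vertex to form a word of a short local code. This paper is concerned with the number of worst-case errors that such a code corrects when the local codes are decoded iteratively.

Estimates of this number are of two kinds. Those of the first kind assume that the graph has a large spectral gap \cite{sip96,zem01} or good vertex expansion \cite{sip96,che23}. Those of the second kind, going back to Gallager \cite{gal63} and to Zyablov and Pinsker \cite{zya75}, count the obstructions to decoding in a random graph. In this way Barg and Mazumdar \cite[Thm.~IV.2]{BM} showed that Z\'emor's algorithm \cite{zem01} corrects an explicit proportion of errors whenever the local code corrects $t\ge 2$ errors. The closest later work known to us is that of Burshtein \cite{bur25}. It concerns a flipping decoder and requires each symbol to be checked by at least three local codes, and its bound involves a maximization over four parameters. We know of no other proof of the bound of \cite{BM}.

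The task is to show that every small set $S$ of vertices is larger, by a constant factor, than the set $T(S)$ of vertices joined to it by more than $t$ edges. In \cite{BM} the sets that violate this condition are classified by the distribution of the degrees into $S$. This leads to maximizing an entropy function over a polytope. The authors find the maximum with one constraint dropped, prove that the constrained maximum lies on the face $|T(S)|=|S|$, and evaluate it there with Lagrange multipliers.

Our purpose is to show that none of these three steps is needed. Deleting a vertex of $S$ changes $|T(S)|$ by at most the degree of the graph. Hence for a \emph{smallest} violating set, $|S|$ determines $|T(S)|$ up to an additive constant. Sets with both sizes prescribed are counted by one coefficient of a polynomial, and the trivial bound on this coefficient is already the function found in \cite{BM}. The same estimate covers sets of all sizes, from a single vertex to a linear number.

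Both devices are classical. Minimal violators of Hall's condition are used to find perfect matchings in random graphs \cite[Sec.~4.1]{JLR}. The coefficient bound is standard for LDPC codes \cite{gal63,bur04}, and \cite{bur25} applies it to the two polynomials that appear below. The reduction of decoding to a property of $T(S)$ is taken from \cite{zem01,BM}; we include its proof.

One clause of the theorem has to be amended. It is stated in \cite{BM} that the proportion of exceptional codes is exponentially small in the length $N$. We show that this is false: the proportion has order $N^{1-t}$, which is exactly what our proof gives. An exponential bound does hold if an arbitrarily small fraction of errors may remain, and we prove this too. The last part of the paper derives the corresponding result for codes on hypergraphs.

\section{Code ensembles}
Fix a binary linear code $A$ of length $n$ and distance $d_0$, and an integer $t$ with $2\le t<d_0/2$. Take disjoint sets $V_1,\dots,V_l$ of $m$ vertices each, and give every vertex $n$ ordered sockets. The $N=nm$ coordinates, also called edges, are matched with the sockets of $V_1$ in a fixed way, and with the sockets of the other parts by independent uniformly random bijections. The code $C$ consists of the vectors in $\{0,1\}^N$ whose restriction to every vertex belongs to $A$.

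This is the ensemble $\sH(A,l,m)$ of \cite{BM}. For $l=2$ it is denoted by $\sG(A,m)$, and the vertices and edges form an $n$-regular bipartite graph, possibly with parallel edges. A proportion of codes means a probability over the bijections. Implied constants may depend on all the fixed parameters, but not on $m$ or on the sizes of the sets being counted.

Let $h(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$. We use Stirling's formula in the following form \cite[Ch.~10, Lemma~7]{MS}: if $0<s<m$ and $\rho=s/m$, then
\begin{equation}\label{eq:stirling}
\frac{e^{mh(\rho)}}{\sqrt{8m\rho(1-\rho)}}\le\binom ms\le
\frac{e^{mh(\rho)}}{\sqrt{2\pi m\rho(1-\rho)}}.
\end{equation}

\section{Decoding algorithms}
To \emph{decode the part} $V_j$ is to replace the word at each of its vertices by the codeword of $A$ within distance $t$ of it, if there is one, and to leave the word unchanged otherwise. A vertex that sees at most $t$ errors removes all of them.

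\emph{A. The ensemble $\sG(A,m)$.} Algorithm I \cite{zem01} decodes $V_1$ in the odd iterations and $V_2$ in the even ones.

\emph{B. The ensemble $\sH(A,l,m)$.} Algorithm II \cite{BMZ,BM} depends on a constant $L$. For each of the $l^L$ sequences of $L$ parts, it starts from the received word, decodes these parts in order, and then runs $O(\log m)$ iterations of Algorithm I on $V_1,V_2$. Of the results that belong to $C$, it outputs one closest to the received word.

\section{Correctable errors for the ensemble $\sG(A,m)$}
Throughout this section $S$ denotes a set of vertices contained in one part, and $T(S)$ is the set of vertices joined to $S$ by more than $t$ edges.

\begin{proposition}\label{prop:dec}
Let $\sigma,\epsilon\in(0,1)$, and suppose that $|T(S)|\le(1-\epsilon)|S|$ whenever $|S|\le\sigma m$. Then Algorithm I corrects every pattern of at most $\sigma(t+1)m$ errors in $O(\log m)$ iterations.
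\end{proposition}
\begin{IEEEproof}
Among the vertices decoded in iteration $i$, let $S_i$ be the set of those that see more than $t$ errors at its start. Then $|S_1|\le\sigma m$. Every error present after iteration $i$ is incident to $S_i$, so $S_{i+1}\subseteq T(S_i)$. Hence $|S_i|\le(1-\epsilon)^{i-1}\sigma m$, and no errors remain once $S_i$ is empty.
\end{IEEEproof}

Put
$$
P(x)=\sum_{i=0}^t\binom ni x^i,\qquad Q(x)=\sum_{i=t+1}^n\binom ni x^i,
$$
and for $0<\rho<1$ define
\begin{equation}\label{eq:F}
F(\rho)=\rho\ln\frac{Q(x)}{\rho}+(1-\rho)\ln\frac{P(x)}{1-\rho}-\rho n\ln x,
\end{equation}
where $x=x(\rho)>0$ is given by
\begin{equation}\label{eq:x}
\frac{\rho}{1-\rho}=\frac{xP'(x)/P(x)}{n-xQ'(x)/Q(x)}.
\end{equation}
Clearing denominators in (\ref{eq:x}) gives Eq.~(5) of \cite{BM}, so $F$ is the function $F_{n,t}$ of that paper. As $x$ runs from $0$ to $\infty$, the ratio $xP'/P$ increases from $0$ to $t$ and $xQ'/Q$ increases from $t+1$ to $n$ (their derivatives in $\ln x$ are variances). Thus $x(\rho)$ is well defined and continuous. Since $xP'/P\sim nx$ near zero,
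\begin{equation}\label{eq:small}
x(\rho)\sim\frac{n-t-1}{n}\,\rho\qquad(\rho\to0).
\end{equation}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\sigma_0$ be the smallest positive root of $F(\rho)=(n-1)h(\rho)$, and let $0<\sigma<\sigma_0$. For all but a proportion $O(m^{1-t})$ of the codes in $\sG(A,m)$, Algorithm I corrects every pattern of at most $\sigma(t+1)m$ errors in $O(\log m)$ iterations.
\end{theorem}

\emph{Remark.} The threshold $\sigma_0$ is that of \cite[Thm.~IV.2]{BM}, where the number of errors is $\sigma tm$. The gain comes only from the bound on $|S_1|$ in Proposition~\ref{prop:dec}.

\begin{IEEEproof}
A constant $\epsilon\in(0,1/2]$ will be chosen in Step 3. Call $S$ \emph{bad} if $|S|\le\sigma m$ and $|T(S)|>(1-\epsilon)|S|$. By Proposition~\ref{prop:dec}, it suffices to show that a bad set exists with probability $O(m^{1-t})$.

\smallskip
Step 1. Let $S$ be a smallest bad set, and put $s=|S|$, $k=|T(S)|$. Then $s\ge1$. Deleting a vertex of $S$ leaves a set that is not bad, and removes at most $n$ vertices from $T(S)$. Therefore
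\begin{equation}\label{eq:window}
(1-\epsilon)s<k\le(1-\epsilon)s+n.
\end{equation}

Step 2. Let $E(s,k)$ be the expected number of sets with $|S|=s$ and $|T(S)|=k$. Put $\rho=s/m$ and $x=x(\rho)$. The edges at a given $S$ occupy a uniformly random set of $sn$ sockets of the other part. The number of such socket sets with $|T(S)|=k$ is the coefficient of $X^{sn}$ in $\binom mkQ(X)^kP(X)^{m-k}$. All the coefficients are nonnegative and $\binom mk\rho^k(1-\rho)^{m-k}\le1$, so this number is at most
$$
\Big(\frac{Q(x)}{\rho}\Big)^{k}\Big(\frac{P(x)}{1-\rho}\Big)^{m-k}x^{-sn}
=e^{mF(\rho)}r^{k-s},
$$
where
$$
r=r(\rho)=\frac{(1-\rho)Q(x)}{\rho P(x)}.
$$
To bound $E(s,k)$ we multiply by $2\binom ms/\binom{N}{sn}$, which is at most $4\sqrt n\,e^{-(n-1)mh(\rho)}$ by (\ref{eq:stirling}). Thus
\begin{equation}\label{eq:E}
E(s,k)\le4\sqrt n\;g^s\,r^{k-s},
\end{equation}
where
\begin{align*}
g=g(\rho)&=e^{(F(\rho)-(n-1)h(\rho))/\rho}\\
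&=e^{-(n-2)h(\rho)/\rho}\cdot x^{-n}\cdot Q(x)\cdot P(x)^{(1-\rho)/\rho}.
\end{align*}

Step 3. By (\ref{eq:small}), as $\rho\to0$ these four factors have orders $\rho^{n-2}$, $\rho^{-n}$, $\rho^{t+1}$ and $1$. Hence
$$
g=\Theta(\rho^{t-1}),\quad\text{and likewise}\quad r=\Theta(\rho^t).
$$
On $(0,\sigma]$ both functions are positive and continuous, and $g\ne1$ by the definition of $\sigma_0$. So on this interval $r$ is bounded and $g\le q$ for a constant $q<1$. The ratio $\ln r/\ln g$ is also bounded there, since it tends to $t/(t-1)$ at zero. Choose $\epsilon$ so that $\epsilon\ln r/\ln g\le1/2$, that is, $r^{-\epsilon}\le g^{-1/2}$.

Under (\ref{eq:window}) we have $r^{k-s}=O(r^{-\epsilon s})$, so (\ref{eq:E}) gives $E(s,k)=O(g^{s/2})$. For $s=1$ we have $0\le k-s\le n$, so it even gives $E(1,k)=O(g)$. Thus $E(s,k)=O(g\,q^{s/2})$ for all $1\le s\le\sigma m$. Each $s$ allows $n$ values of $k$ in (\ref{eq:window}), so the probability that a bad set exists is
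$$
O\Big(\sum_{s\ge1}(s/m)^{t-1}q^{s/2}\Big)=O(m^{1-t}).
$$
\end{IEEEproof}

\begin{example}
For the Golay code ($n=23$, $t=3$), the value $\sigma_0\approx0.0048586$ is computed in \cite{BM}. The proportion of correctable errors given by Theorem~\ref{thm:main} is $4\sigma_0/23\approx0.00084$, compared with $0.00063$ there.
\end{example}

The rest of this section settles the size of the exceptional set. In \cite{BM} the union bound over all sizes of $S$ is estimated by $m$ times its last term, which is exponentially small. In fact the first term dominates, and it corresponds to real failures of the decoder.

\begin{proposition}\label{prop:lower}
For a proportion $\Omega(m^{1-t})$ of the codes in $\sG(A,m)$ the following holds. For every integer $w$ with $t+1\le w\le tm$, some pattern of exactly $w$ errors is never corrected by Algorithm I.
\end{proposition}
\begin{IEEEproof}
Two given vertices $u\in V_1$, $v\in V_2$ are joined by exactly $t+1$ edges with probability
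$$
\binom n{t+1}\binom{N-n}{n-t-1}\Big/\binom Nn=\Theta(m^{-t-1}).
$$
Two distinct pairs both have this property with probability $O(m^{-2t-2})$, since $2t+2$ values of the bijection must be prescribed in one of $O(1)$ ways. By the Bonferroni inequality, some pair has it with probability at least $\Omega(m^{1-t})-O(m^{2-2t})=\Omega(m^{1-t})$.

Let $D$ be the set of edges joining such a pair $u,v$. Put errors on $D$, and place the other $w-t-1$ errors at the vertices of $V_1\setminus\{u\}$, at most $t$ at each. We claim that in every iteration, whichever of $u,v$ is being decoded sees exactly the errors $D$, and the other vertices of its part see at most $t$ errors each.

This is true in the first iteration. If it is true in some iteration, those other vertices remove their errors. The vertex $u$ or $v$ either does nothing or moves to a wrong codeword of $A$. In the latter case it ends with at least $2t+1$ errors after at most $t$ changes, so it keeps the errors $D$ and adds $t$ new ones. The new errors lie outside $D$, so the other vertex of the pair does not see them. The claim follows by induction.
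\end{IEEEproof}

Taking $w=\lfloor\sigma tm\rfloor$ shows that $O(m^{1-t})$ cannot be improved, even for the number of errors stated in \cite{BM}. The exponential bound is valid in the following form.

\begin{proposition}\label{prop:exp}
Let $0<\sigma<\sigma_0$ and $\beta>0$. For all but a proportion $e^{-\Omega(N)}$ of the codes in $\sG(A,m)$, Algorithm I reduces every pattern of at most $\sigma(t+1)m$ errors to at most $\beta N$ errors in $O(1)$ iterations.
\end{proposition}
\begin{IEEEproof}
Keep $\epsilon,q,r$ from the proof of Theorem~\ref{thm:main}. Decreasing $\beta$, assume that $2\beta\le\sigma$ and $r\le1$ on $(0,2\beta]$. Consider a smallest set with $s\le\sigma m$ and $k>\max\{(1-\epsilon)s,\beta m\}$. Then $s\ge k/n>\beta m/n$. If $s>2\beta m$, then (\ref{eq:window}) holds as in Step 1, and otherwise $r\le1$. In both cases $r^{k-s}=O(r^{-\epsilon s})$, so $E(s,k)=O(q^{s/2})$. Such a set therefore exists with probability $O(m^2q^{\beta m/(2n)})$.

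If there is none, the sets in the proof of Proposition~\ref{prop:dec} satisfy $|S_{i+1}|\le\max\{(1-\epsilon)|S_i|,\beta m\}$. After $O(1)$ iterations all the errors are incident to a set of at most $\beta m$ vertices.
\end{IEEEproof}

\section{Correctable errors for the ensemble $\sH(A,l,m)$}
The hypergraph result \cite[Thm.~V.3]{BM} is obtained by reduction to the graph case. We include the reduction for completeness. It is a condensed form of the argument of \cite[Lemmas V.1 and V.2]{BM}.

For a probability vector $\bfz=(z_0,\dots,z_n)$ put
\begin{gather*}
\rho(\bfz)=\frac1n\sum_i iz_i,\qquad
\omega(\bfz)=\sum_{i\le t}iz_i-t\sum_{i\ge d_0-t}z_i,\\
H(\bfz)=\sum_i z_i\ln\frac{\binom ni}{z_i},\\
\Delta(\bfz)=(1-1/l)\,n\,h(\rho(\bfz))-H(\bfz).
\end{gather*}
As in \cite{BM}, let $\gamma_0$ be the supremum of the $\gamma<1$ such that $\Delta(\bfz)>0$ whenever $\omega(\bfz)=0$ and $0<\rho(\bfz)\le\gamma$. Denote the minimum distance of $C$ by $d(C)$.

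\begin{theorem}\label{thm:hyper}
Let $0<\gamma<\gamma_0$. There is a constant $L$ such that, for all but a proportion $O(m^{1-t})$ of the codes $C\in\sH(A,l,m)$, Algorithm II corrects every error pattern whose weight is at most $\gamma N$ and less than $d(C)/2$.
\end{theorem}
\begin{IEEEproof}
The region $\{\bfz:0<\rho(\bfz)\le\gamma,\ \Delta(\bfz)\le0\}$ is connected. Indeed, its slice $\rho(\bfz)=\rho$ is convex and contains the binomial distribution with parameters $n,\rho$, for which $H=nh(\rho)$. The function $\omega$ has no zero in this region, and at the binomial distribution it equals $n\rho+O(\rho^2)$. So it is positive throughout the region.

Fix $\beta>0$ with $2\beta\le\gamma$ and $2\beta n<\sigma_0(t+1)$. By compactness there is an $\eta>0$ such that
\begin{equation}\label{eq:eta}
\max\{\omega(\bfz),\Delta(\bfz)\}\ge\eta\quad\text{if }\beta\le\rho(\bfz)\le\gamma.
\end{equation}

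Say that a set of edges has type $\bfz$ in $V_j$ if, for each $i$, exactly $z_im$ vertices of $V_j$ meet $i$ of its edges. At most $e^{mH(\bfz)}$ sets have type $\bfz$ in a given part. Let $\beta\le\rho\le\gamma$. By (\ref{eq:eta}), the number $M$ of sets of $\rho N$ edges whose type in a given part has $\omega<\eta$ satisfies
$$
M\le(m+1)^{n+1}e^{(1-1/l)Nh(\rho)-\eta m}.
$$
By independence and (\ref{eq:stirling}), the expected number of sets with this property in all $l$ parts is
$$
M^l\binom N{\rho N}^{1-l}\le m^{O(1)}e^{-l\eta m}.
$$
So with probability $1-e^{-\Omega(N)}$, every set of between $\beta N$ and $\gamma N$ edges has $\omega\ge\eta$ in some part.

A vertex that sees $i$ errors removes them if $i\le t$, does nothing if $t<i<d_0-t$, and adds at most $t<i$ errors otherwise. Hence decoding a part in which the errors have type $\bfz$ lowers their number by at least $m\omega(\bfz)$, and never more than doubles it. We can therefore remove at least $\eta m$ errors while at least $\beta N$ are present, and a count below $\beta N$ is still below $2\beta N$ one step later. It follows that some sequence of $L=\lceil n/\eta\rceil$ parts leaves at most $2\beta N$ errors.

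By Theorem~\ref{thm:main}, Algorithm I removes these errors for all but a proportion $O(m^{1-t})$ of the codes. The transmitted word is then among the results. It is selected because its distance from the received word is less than $d(C)/2$.
\end{IEEEproof}

\emph{Remarks.} 1. The asymptotic radius $N\min(\gamma_0,\delta/2)$ of \cite{BM} results from replacing $d(C)$ by the estimate $\delta N$ of \cite[Thm.~5]{BMZ}. The variant for $t=1$ in \cite[Thm.~V.4]{BM} ends with a different decoder and is not treated here.

2. For no $l\ge2$ can any decoder correct all patterns of up to a linear number of errors outside an exponentially small set of codes. By prescribing $n^l$ values of each bijection, we can make $n^l$ edges and $n^{l-1}$ vertices of each part form a copy of the product code $A^{\otimes l}$. Thus $d(C)\le d_0^{\,l}$ with probability at least $N^{-(l-1)n^l}$.

\section{Conclusion}
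The threshold of Barg and Mazumdar follows from the single estimate (\ref{eq:E}), applied to a smallest set that fails to contract. The same estimate gives the exact order of the proportion of exceptional codes. The proof of Theorem~\ref{thm:main} uses only the fact that a vertex with at most $t$ errors removes them, so it applies to any alphabet and to any local decoder with this property.

\end{document}
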